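\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Sharp H\"older regularity for multidimensional scalar\\ balance laws with unbounded source}
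\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded isentropic solutions of a scalar balance law in $d$ space dimensions, with nonlinear flux and source in $L^q_tL^p_x$, are shown to be H\"older continuous whenever $\frac1q+\frac dp<1$. Continuity is not assumed, and both the range of $(p,q)$ and the H\"older exponent are optimal. For smooth nonlinear fluxes and sources in $L^p$, $p>d+1$, we also prove that an entropy solution is continuous if and only if it is isentropic.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the balance law
\begin{equation}\label{eq:cl}
\pd_t u+\ddiv_x f(u)=g
\end{equation}
in an open set $\Omega\subset\R\times\R^d$, with unknown $u:\Omega\to[0,1]$, Lipschitz flux $f:[0,1]\to\R^d$ and source $g\in L^1_\loc(\Omega)$. We ask which modulus of continuity the nonlinearity of $f$ imposes on solutions that produce no entropy, and how this modulus depends on the integrability of $g$.

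For $d=1$ and bounded sources, continuous solutions are well understood through the method of characteristics, developed in this setting by Dafermos~\cite{Daf}. They are $\frac12$-H\"older for the quadratic flux~\cite{BCSC} and $\frac1\ell$-H\"older for fluxes that are nonlinear of order $\ell$~\cite{Car,CMP}. They also produce no entropy~\cite{ABC}.

In several dimensions and for $g=0$, continuous entropy solutions produce no entropy either~\cite{Sil,BBM}. For entropy solutions with an integrable source, velocity averaging gives fractional Sobolev regularity~\cite{GL}. The closest work to ours is that of Ancona, Caravenna, Cliffe and Marconi~\cite{ACCM}, on continuous isentropic solutions with $g\in L^\infty$. They prove H\"older continuity in space with exponent $\frac{\alpha}{2d}$ for $C^2$ fluxes satisfying Assumption~\ref{ass:1} below, and with exponent $\frac1{2d}$ for fluxes as nondegenerate as that of Burgers. For the latter they suggest that the optimal exponent is $\frac1{d+1}$.

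Here we treat unbounded sources, remove the continuity hypothesis, and find the optimal exponents. Throughout,
\[
n\defeq d+1,\qquad X=(t,x),\qquad F(v)\defeq(v,f(v)),\qquad a\defeq F'=(1,f'),
\]
where a bounded Borel representative of $f'$ is fixed. A measurable $u$ is an \emph{isentropic solution} if
\begin{equation}\label{eq:iso}
\pd_t\eta(u)+\ddiv_x Q(u)=\eta'(u)g\qquad\text{in }\mathcal D'(\Omega)
\end{equation}
for every smooth $\eta$, with $Q'=\eta'f'$. It is an \emph{entropy solution} if \eqref{eq:iso} holds with $\le$ for every smooth convex $\eta$. We use \eqref{eq:iso} in the kinetic form of~\cite{LPT}:
\begin{equation}\label{eq:kin}
\ddiv_X\int_0^1\phi(v)\,a(v)\,\one_{\{u>v\}}\dx v=\phi(u)\,g .
\end{equation}
This holds for all bounded Borel $\phi$, because it holds for smooth $\phi$ and is stable under bounded pointwise limits.

The nonlinearity of the flux is measured as in~\cite{LPT,ACCM}.

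\begin{assumption}\label{ass:1}
For some $\alpha\in(0,1]$ and $C_0>0$, all unit vectors $\xi\in\R^n$ and all $\delta>0$ satisfy
\[
\Leb^1\big(\{v\in[0,1]:|\xi\cdot a(v)|<\delta\}\big)\le C_0\,\delta^\alpha .
\]
\end{assumption}

For $p,q\in[1,\infty]$, let $\norm g_{q,p}$ be the norm in $L^q(\R;L^p(\R^d))$ of $g$ extended by zero, and set
\[
\sigma\defeq1-\frac1q-\frac dp .
\]
We say that an exponent $\gamma$ \emph{cannot be improved} for a flux $f$ if the following holds. For every modulus $\omega(r)=o(r^\gamma)$ there is a continuous isentropic solution on $\R^n$, with $\norm g_{q,p}<\infty$, such that no multiple of $\omega$ is a modulus of continuity for $u(0,\cdot)$ near the origin. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be Lipschitz and satisfy Assumption~\ref{ass:1}, and let $\sigma>0$. Every isentropic solution $u:\Omega\to[0,1]$ with $\norm g_{q,p}<\infty$ has a representative which is locally H\"older continuous in space and time, with exponent
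\begin{equation}\label{eq:gamma}
\gamma\defeq\frac{\alpha\,\big(1-\frac1q-\frac dp\big)}{1+\alpha-\frac1q}.
\end{equation}
For every $d$ and $\alpha$ there is such a flux for which $\gamma$ cannot be improved, and it can be taken of class $C^2$ if $\alpha\le\frac1d$. If $\sigma\le0$, then for every flux there are continuous isentropic solutions with $\norm g_{q,p}<\infty$ that violate any prescribed modulus of continuity.
\end{theorem}

For $g\in L^p(\Omega)$ the condition is $p>d+1$, and $\gamma=\frac{\alpha(p-d-1)}{(1+\alpha)p-1}$. At $p=\infty$ this gives $\frac\alpha{1+\alpha}$ in place of $\frac\alpha{2d}$.

For finite $p$, the best exponent for an individual flux is not determined by $\alpha$. We compute it for all fluxes of finite type.

\begin{assumption}\label{ass:2}
For some $m\ge d$, the flux is of class $C^{m+1}([0,1])$, and $f''(v),\dots,f^{(m+1)}(v)$ span $\R^d$ at each $v\in[0,1]$.
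\end{assumption}

This implies Assumption~\ref{ass:1} with $\alpha=\frac1m$, and it holds for every $C^\infty$ flux satisfying Assumption~\ref{ass:1}; see~\cite[\S2.3]{Sil}. Let $k_1(v)<\dots<k_d(v)$ be the integers $k\ge1$ for which $f^{(k+1)}(v)$ is not in the span of $\{f^{(j)}(v):2\le j\le k\}$, and write $|k|\defeq k_1+\dots+k_d$.

\begin{theorem}\label{thm:smooth}
Under Assumption~\ref{ass:2} and for $\sigma>0$, the H\"older exponent in Theorem~\ref{thm:main} can be taken to be
\[
\gamma_f\defeq\min_{v\in[0,1]}\ \frac{\sigma}{1+\sigma k_d(v)+|k(v)|/p},
\]
and $\gamma_f$ cannot be improved for the flux $f$.
\end{theorem}

For the Burgers flux $f'(v)=(v,\dots,v^d)$ we have $k_j=j$. With $g\in L^p(\Omega)$, the optimal exponent is therefore
\[
\gamma_f=\frac{p-d-1}{(d+1)(p-\frac d2)} .
\]
At $p=\infty$ this is the value $\frac1{d+1}$ suggested in~\cite{ACCM}.

Theorem~\ref{thm:main} keeps the isentropy hypothesis of~\cite{ACCM} and drops continuity. Among entropy solutions one can also do the opposite.

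\begin{theorem}\label{thm:entropy}
Let $f$ be as in Theorem~\ref{thm:main}, and of class $C^{d+1}$ on a dense open subset of $[0,1]$. Let $g\in L^p(\Omega)$ with $d+1<p\le\infty$. Then an entropy solution $u:\Omega\to[0,1]$ has a continuous representative if and only if it is isentropic. In particular, the H\"older estimates above, with $q=p$, hold for continuous entropy solutions.
\end{theorem}

The equivalence fails for $p\le d+1$, since every $u\in W^{1,d+1}(\Omega;[0,1])$ is an isentropic solution with source in $L^{d+1}$. We leave open whether Theorem~\ref{thm:entropy} holds without the extra smoothness of $f$, or in the whole range $\sigma>0$.

The plan is as follows.

Section~\ref{S:tilt} contains the basic estimate and illustrates it on the one-dimensional Burgers equation. As in~\cite{Mar,ACCM}, we join two points by a broken kinetic trajectory passing through increasing levels $v$. The difference is that the level also drifts along each piece, at a rate $M$. This absorbs the part of the source below $M$ and leaves an error controlled by $(|g|-M)_+$.

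Section~\ref{S:alpha} constructs such trajectories in any dimension and proves the regularity statement of Theorem~\ref{thm:main}. Section~\ref{S:smooth} deduces that of Theorem~\ref{thm:smooth} by an affine rescaling. Section~\ref{S:opt} proves the optimality statements, and Section~\ref{S:entropy} proves Theorem~\ref{thm:entropy}.

\begin{table}[h]
\centering
\begin{tabular}{l|l}
\hline
\textbf{Object}&\textbf{Symbol}\\ \hline
Space-time flux, its derivative, and a bound for it&$F$, $a$, $L\defeq\sup|a|$\\
Open ball, and Lebesgue measure of a set&$B_r(X)$, $|E|$\\
Mollified kinetic function, and its transport error&$\chi_\eps$, $e_\eps$\\
Drift rate of the level&$M$\\
Constants of the decomposition lemma&$c_1$, $C_1$\\
Entropy dissipation at level $v$&$\mu_v$\\
Positive constants that may change from line to line&$c$, $C$\\ \hline
\end{tabular}
\caption{Notation}
\end{table}

\section{Tilted Transport and the One-Dimensional Burgers Case}\label{S:tilt}

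Let $u$ be an isentropic solution, in any dimension. Let $\rho_\eps$ be a standard mollifier on $\R^n$. For $X\in\Omega_\eps\defeq\{\dist(\cdot,\R^n\setminus\Omega)>\eps\}$ set
\[
\chi_\eps(X,v)\defeq\int\rho_\eps(X-Z)\,\one_{\{u(Z)>v\}}\dx Z .
\]
This function is smooth in $X$, uniformly in $v$, and nonincreasing in $v$. Its gradient $\nabla\chi_\eps$ in $X$ is right-continuous in $v$. Let $D_\eps\defeq-\pd_v\chi_\eps$ where this derivative exists and is finite, and $D_\eps\defeq0$ elsewhere. Given a locally integrable Borel function $M:\R\to[0,\infty)$, define the Borel function
\[
e_\eps(X,v)\defeq\big(|a(v)\cdot\nabla\chi_\eps(X,v)|-M(t)D_\eps(X,v)\big)_+ .
\]

\begin{lemma}\label{lem:error}
For every compact $U\subset\Omega$ and every interval $I\subset[0,1]$,
\[
\limsup_{\eps\to0}\int_U\int_Ie_\eps\dx v\dx X\le\int_{U\cap\{u\in I\}}\big(|g|-M(t)\big)_+\dx X .
\]
\end{lemma}

\begin{proof}
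Fix $X=(t,x)\in\Omega_\eps$. The measure $-\pd_v\chi_\eps(X,\cdot)$ is the image of $\rho_\eps(X-Z)\dx Z$ under $u$, and its absolutely continuous part has density $D_\eps(X,\cdot)$. Remove from $\{v\in I:e_\eps(X,v)>0\}$ a Lebesgue-null Borel set carrying the singular part, and call the result $S$. Then
\[
\int_SD_\eps(X,v)\dx v=\int_{\{u\in S\}}\rho_\eps(X-Z)\dx Z .
\]
Testing \eqref{eq:kin} against $\rho_\eps(X-\cdot)$, with $\phi=\one_S\sgn(a\cdot\nabla\chi_\eps(X,\cdot))$, gives
\[
\int_S|a(v)\cdot\nabla\chi_\eps(X,v)|\dx v\le\int_{\{u\in S\}}\rho_\eps(X-Z)|g(Z)|\dx Z .
\]
Hence, with $G\defeq|g|\one_{\{u\in I\}}$,
\[
\int_Ie_\eps(X,v)\dx v\le\int\rho_\eps(X-Z)\big(G(Z)-M(t)\big)_+\dx Z .
\]
The right-hand side exceeds $(G(X)-M(t))_+$ by at most $\int\rho_\eps(X-Z)|G(Z)-G(X)|\dx Z$, which tends to zero in $L^1(U)$.
\end{proof}

\begin{lemma}\label{lem:tilt}
Fix a sign $\pm$. Let $v:[t_1,t_2]\to(0,1)$ satisfy $\pm(v(t')-v(t))\ge\int_t^{t'}M$ for $t<t'$. Let $X(t)=(t,x(t))$ be a Lipschitz curve in $\Omega_\eps$ with $\dot X(t)=a(v(t))$ a.e. Then $\psi(t)\defeq\chi_\eps(X(t),v(t))$ satisfies
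\[
\pm\big(\psi(t_2)-\psi(t_1)\big)\le\int_{t_1}^{t_2}e_\eps(X(t),v(t))\dx t .
\]
\end{lemma}

\begin{proof}
We treat the upper sign; for the other one, traverse the curve backwards. Since $v$ is nondecreasing, $\psi(t)-C_\eps t$ is nonincreasing for some $C_\eps$. Thus $\psi(t_2)-\psi(t_1)\le\int_{t_1}^{t_2}\psi'$, where $\psi'$ is the a.e.\ derivative. For $s>0$ put $w_s\defeq v(t)+\int_t^{t+s}M\le v(t+s)$. Then
\[
\psi(t+s)-\psi(t)\le\big[\chi_\eps(X(t+s),w_s)-\chi_\eps(X(t),w_s)\big]+\big[\chi_\eps(X(t),w_s)-\chi_\eps(X(t),v(t))\big].
\]
Divide by $s$ and let $s\downarrow0$. For a.e.\ $t$ the first term tends to $a\cdot\nabla\chi_\eps$, by right-continuity in $v$. The second has upper limit at most $-M(t)D_\eps$; where the derivative in $v$ does not exist, this holds because the term is nonpositive. So $\psi'\le e_\eps$ along the curve.
\end{proof}

\begin{example}[$1d$ Burgers equation]
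Let $f'(v)=v$, and suppose for simplicity that $u$ is continuous on $\R^2$. Fix $(b,b+h)\subset[0,1]$ and $y>0$, and set $T=\frac{8y}{3h}$ and $M=\frac h{8T}$. For $\theta\in(b,b+\frac h2)$, start at $(0,x)$ and move up to time $T$ with level $\theta+Mt$. Then return to time $0$ with level $\theta+\frac h2-Mt$. The level increases along the whole path, and the path ends at $(0,x-y)$. Apply Lemma~\ref{lem:tilt} twice, integrate in $x$, average in $\theta$, and use Lemma~\ref{lem:error}:
\[
\Leb^1\big(\{x:u(0,x)<b,\ u(0,x-y)>b+h\}\big)\le\frac4h\int_{\{b<u<b+h\}}\Big(|g|-\frac{3h^2}{64y}\Big)_+\dx X .
\]
For $2<p<\infty$ the right-hand side is at most $Cy^{p-1}h^{1-2p}\norm g_{L^p}^p$. This is much smaller than $y$ when $h\gg y^{\frac{p-2}{2p-1}}$, which accounts for the exponent \eqref{eq:gamma}.
\end{example}

\section{The $\alpha$-nonlinear Case in Several Dimensions}\label{S:alpha}

In this section $f$ satisfies Assumption~\ref{ass:1}. Since the level drifts, we need $n$ large sets of levels whose velocities stay quantitatively independent after averaging. The following decomposition lemma provides them. Its proof adapts the ham-sandwich argument for the same-type lemma of B\'ar\'any and Valtr~\cite{BV}.

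\begin{lemma}\label{lem:dec}
There are $c_1=c_1(d)>0$ and $C_1=C_1(d,\alpha,C_0)$ with the following property. Every open interval $I\subset[0,1]$ of length $h$ contains compact sets $\Gamma_1,\dots,\Gamma_n$, with $\max\Gamma_i<\min\Gamma_{i+1}$ and $|\Gamma_i|\ge3c_1h$, such that for each $\tau\in\{-1,1\}^n$ some unit vector $\xi_\tau$ satisfies
\begin{equation}\label{eq:sep}
\tau_i\,\xi_\tau\cdot a(v)\ge\delta\defeq2h^{1/\alpha}/C_1\qquad\text{for all }v\in\Gamma_i,\ i=1,\dots,n .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa\defeq4^{-2^n}/n$, and choose $C_1$ so that $C_0\delta^\alpha=\kappa h$. Start with $n$ consecutive open subintervals $\Gamma_i$ of length $h/n$. We shrink them once for each $\tau$.

The map $\xi\mapsto\big(\int_{\Gamma_i}\sgn(\xi\cdot a)\dx v\big)_{i\le n-1}$ is odd on the unit sphere of $\R^n$. It is continuous, because $\xi\cdot a\ne0$ a.e. By the Borsuk--Ulam theorem it vanishes at some $\xi_\tau$. After possibly changing the sign of $\xi_\tau$, we have $\tau_i\xi_\tau\cdot a>0$ on at least half of $\Gamma_i$ for every $i\le n$. Keep only the points of $\Gamma_i$ at which \eqref{eq:sep} holds. Their measure is at least $\frac12|\Gamma_i|-\kappa h$, which is at least $\frac14|\Gamma_i|$ as long as $|\Gamma_i|\ge4\kappa h$.

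By the choice of $\kappa$, all $2^n$ steps can be carried out, and at the end $|\Gamma_i|\ge\kappa h$. Take $c_1=\kappa/4$ and pass to compact subsets.
\end{proof}

From now on $u$ is a Borel representative that equals its Lebesgue value at each Lebesgue point. A time $t$ is \emph{good} if $\Leb^d$-a.e.\ point of the $t$-section of $\Omega$ is a space-time Lebesgue point of $u$. Almost every time is good.

\begin{lemma}\label{lem:slice}
Let $u$ be an isentropic solution, $h>0$, $Y=(Y_0,y)\in\R^n\setminus\{0\}$, and $T\defeq C_1|Y|h^{-1/\alpha}$. Let $t_0$ and $t_0+Y_0$ be good times. Let $K\subset\R^d$ be compact, and suppose that
\[
U\defeq[t_0-T,t_0+T]\times K_T\subset\Omega,\qquad K_T\defeq\{x:\dist(x,K)\le LT\}.
\]
If $\int_{t_0-T}^{t_0+T}M\le c_1h$, then the set $E_h\defeq\{x\in K:|u((t_0,x)+Y)-u(t_0,x)|>2h\}$ satisfies
\begin{equation}\label{eq:slice}
\Leb^d(E_h)\le\frac4{c_1h}\int_U\big(|g|-M(t)\big)_+\dx X .
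\end{equation}
\end{lemma}

\begin{proof}
\textbf{1.} Fix $I=(b,b+h)\subset[0,1]$ and the sets $\Gamma_i$ of Lemma~\ref{lem:dec}. For $0<\theta<3c_1h$ let
\[
V_i(\theta)\defeq\min\{v:|\Gamma_i\cap[0,v]|=\theta\}\in\Gamma_i .
\]
Then $V_i(\theta')-V_i(\theta)\ge\theta'-\theta$ for $\theta'>\theta$, and the image of $\Leb^1$ under $V_i$ is at most the restriction of $\Leb^1$ to $\Gamma_i$. For $\theta\in(c_1h,2c_1h)$ and $|t-t_0|\le T$ define
\[
v_i^\pm(t)\defeq V_i\Big(\theta\pm\int_{t_0}^tM\Big).
\]
These functions satisfy the hypothesis of Lemma~\ref{lem:tilt} with the corresponding sign. Fix $\eps$ with $U\subset\Omega_\eps$. By averaging in $\theta$ and using Fubini's theorem, we can fix a value of $\theta$ such that
\begin{equation}\label{eq:cost}
\sum_{i,\pm}\int_{t_0-T}^{t_0+T}\int_{K_T}e_\eps(t,x,v_i^\pm(t))\dx x\dx t\le\frac2{c_1h}\int_U\int_Ie_\eps\dx v\dx X .
\end{equation}

\textbf{2.} Next we choose the durations of the pieces. For $s\in\R^n$ with $|s|_1\defeq\sum|s_i|\le T$, put $t_i\defeq t_0+s_1+\dots+s_i$ and
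\[
\Phi(s)\defeq\sum_{i=1}^n\int_{t_{i-1}}^{t_i}a(v_i(t))\dx t,
\]
where $v_i=v_i^+$ if $s_i\ge0$ and $v_i=v_i^-$ otherwise. The map $\Phi$ is continuous, since $a$ is bounded and the $i$-th term vanishes at $s_i=0$. If $\tau_is_i=|s_i|$ for all $i$, then \eqref{eq:sep} gives $\xi_\tau\cdot\Phi(s)\ge\delta|s|_1$.

The same inequality holds for the linear map $\Phi_0(s)\defeq\sum s_i\,a(\min\Gamma_i)$, and so for every convex combination of $\Phi$ and $\Phi_0$. Since $\delta T=2|Y|$, none of these maps takes the value $Y$ on $\{|s|_1=T\}$. Moreover $\Phi_0$ is invertible and $|\Phi_0^{-1}Y|_1<T$. By homotopy invariance of the Brouwer degree, there is $s$ with $|s|_1<T$ and $\Phi(s)=Y$.

\textbf{3.} Starting at $(t_0,x)$ with $x\in K$, move from time $t_{i-1}$ to time $t_i$ with velocity $a(v_i(t))$, for $i=1,\dots,n$. This path stays in $U$, ends at $(t_0,x)+Y$, and depends on $x$ only by translation. Lemma~\ref{lem:tilt} bounds the increase of $\chi_\eps$ along each piece. The level jumps upwards from $b$ to $\Gamma_1$, from $\Gamma_i$ to $\Gamma_{i+1}$, and from $\Gamma_n$ to $b+h$, and these jumps do not increase $\chi_\eps$. Integrating in $x$ and using \eqref{eq:cost}, we get
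\[
\int_K\big(\chi_\eps((t_0,x)+Y,b+h)-\chi_\eps((t_0,x),b)\big)_+\dx x\le\frac2{c_1h}\int_U\int_Ie_\eps\dx v\dx X .
\]
Let $\eps\to0$. Both times are good, so Fatou's lemma and Lemma~\ref{lem:error} give
\[
\Leb^d\big(\{x\in K:u(t_0,x)<b,\ u((t_0,x)+Y)>b+h\}\big)\le\frac2{c_1h}\int_{U\cap\{u\in I\}}(|g|-M)_+\dx X .
\]

\textbf{4.} Sum over the disjoint intervals $(jh,(j+1)h)\subset[0,1]$. This bounds the set where the increment is larger than $2h$ by half of the right-hand side of \eqref{eq:slice}. For increments smaller than $-2h$, apply the result to $1-u$, which is isentropic with velocity $a(1-v)$ and source $-g$.
\end{proof}

We can now prove the regularity statement of Theorem~\ref{thm:main}, in quantitative form. Set $\nu\defeq1+\frac1\alpha(1-\frac1q)$, so that $\gamma=\sigma/\nu\le\alpha$.

\begin{proposition}\label{prop:holder}
Let $\sigma>0$, and let $u:B_{2R}\to[0,1]$ be an isentropic solution with $\norm g_{q,p}<\infty$. After modification on a null set, for all $X,X'\in B_R$ and $r\defeq|X-X'|$,
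\[
|u(X)-u(X')|\le C\big(\norm g_{q,p}\,r^\sigma\big)^{1/\nu}+C\,(r/R)^\alpha ,
\]
where $C$ depends only on $(d,\alpha,C_0,L,p,q)$.
\end{proposition}

\begin{proof}
\textbf{1.} By scaling we may take $R=1$. In Lemma~\ref{lem:slice} choose
\[
M(t)\defeq\frac{c_1h}{\Lambda}\norm{g(t)}_{L^p},\qquad\Lambda\defeq\int_{t_0-T}^{t_0+T}\norm{g(t)}_{L^p}\dx t\le(2T)^{1-\frac1q}\norm g_{q,p},
\]
with $M=0$ if $\Lambda=0$. For $p<\infty$, the inequality $(|g|-M)_+\le|g|^pM^{1-p}$ gives
\begin{equation}\label{eq:weak}
\Leb^d(E_h)\le4\Big(\frac\Lambda{c_1h}\Big)^p .
\end{equation}
For $p=\infty$, the set $E_h$ is null whenever $\Lambda\le c_1h$.

\textbf{2.} Let $H(r)\defeq C_2\big[(\norm g_{q,p}r^\sigma)^{1/\nu}+r^\alpha\big]$. Take $(t_0,x_0)\in B_1$, $r\le\frac14$, $K=\overline{B_r(x_0)}$, $|Y|\le2r$ and $h\ge H(r)$. If $C_2$ is large, then $(1+L)T\le\frac14$, so that $U\subset B_2$, and also
\[
\frac{\Lambda}{c_1h}\le C\norm g_{q,p}\,r^{\sigma+\frac dp}h^{-\nu}\le r^{\frac dp}\Big(\frac{H(r)}h\Big)^\nu .
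\]
Integrate \eqref{eq:weak} over $h\ge H(r)$, noting that $\nu p>1$, and use $\Leb^d(E_h)\le Cr^d$ for smaller $h$. Whenever $t_0$ and $t_0+Y_0$ are good, we obtain
\begin{equation}\label{eq:mean}
\int_{B_r(x_0)}|u((t_0,x)+Y)-u(t_0,x)|\dx x\le Cr^dH(r).
\end{equation}

\textbf{3.} We conclude by the usual telescoping argument. For $X=(t,x)$ let $u_r(X)$ be the mean of $u(t,\cdot)$ on $B_r(x)$. For a.e.\ $X\in B_1$, the time $t$ is good and $u_r(X)\to u(X)$ as $r\to0$. Averaging \eqref{eq:mean} over $Y=(0,y)$ with $|y|\le2r$ gives $|u_r(X)-u_{r/2}(X)|\le CH(r)$. Summing over dyadic radii gives $|u_r(X)-u(X)|\le CH(r)$. For two such points at distance $r\le\frac14$, estimate \eqref{eq:mean} with $Y=X'-X$ gives $|u_r(X)-u_r(X')|\le CH(r)$, and the claim follows. For $r>\frac14$ the claim is trivial.
\end{proof}

Lemma~\ref{lem:slice} also gives information when $p$ is too small for continuity.

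\begin{corollary}
Let $u$ be an isentropic solution with $g\in L^p(\Omega)$, $1<p<\infty$, and let $\ell\defeq1+\frac1\alpha$. Then $u\in B^{1/\ell}_{p\ell,\infty,\loc}(\Omega)$. That is, on each compact subset of $\Omega$ and for small $Y$,
\[
\int|u(X+Y)-u(X)|^{p\ell}\dx X\le C|Y|^p .
\]
\end{corollary}

\begin{proof}
It suffices to consider a compact box. For $h\ge C|Y|^\alpha$, apply \eqref{eq:slice} with the constant $M=\frac{c_1h}{2T}=ch^\ell/|Y|$ and integrate in $t_0$. The set where the increment exceeds $2h$ in absolute value then has measure at most $\frac4M\int_\Omega(|g|-M)_+$. Integrating against $h^{p\ell-1}\dx h=C|Y|^pM^{p-1}\dx M$ gives at most $C|Y|^p\norm g_{L^p}^p$. Smaller values of $h$ contribute at most $C|Y|^{\alpha p\ell}\le C|Y|^p$.
\end{proof}

\section{Improved Exponent for Fluxes of Finite Type}\label{S:smooth}

In this section $f$ satisfies Assumption~\ref{ass:2}, and constants may depend on $f$. We first need a Remez-type inequality. It is a variant of~\cite[Proposition~3.4]{KM}, and we include the short proof.

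\begin{lemma}\label{lem:remez}
There are $h_0\in(0,1]$ and $C$ such that, for every $\phi=\xi\cdot a$, every interval $I\subset[0,1]$ with $|I|\le h_0$, and every $E\subset I$ of positive measure,
\[
\sup_I|\phi|\le C\,(|I|/|E|)^m\sup_E|\phi| .
\]
\end{lemma}

\begin{proof}
Let $|\xi|=1$. By compactness, $\max_{0\le k\le m}|\phi^{(k)}(v)|$ is bounded below uniformly in $\xi$ and $v$. So if $h_0$ is small, there is $k\le m$ with $c\le|\phi^{(k)}|\le C$ on $I$. The case $k=0$ is immediate. Otherwise choose $k+1$ points of $E$ at mutual distance at least $|E|/(2m+2)$. The divided difference at these points gives $|E|^k\le C\sup_E|\phi|$. Lagrange interpolation at $k$ of them gives $\sup_I|\phi|\le C(|I|/|E|)^{k-1}\sup_E|\phi|+C|I|^k$. Together these prove the claim.
\end{proof}

The next lemma normalizes the flux on every short interval. It is related to the scaling at a fixed level in~\cite[\S3]{Sil}.

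\begin{lemma}\label{lem:norm}
If $h_0$ is small enough, then for every $I=[b,b+h]\subset[0,1]$ with $0<h\le h_0$ there are an invertible matrix $A_I$ and a point $v_I\in[0,1]$ such that:
\begin{enumerate}
\item[(a)] the flux on $[0,1]$ defined by $f_I'(w)\defeq A_I^{-1}\big(f'(b+hw)-f'(b)\big)$ has $|f_I'|\le\sqrt d$, and satisfies Assumption~\ref{ass:1} with $\alpha=\frac1m$ and a constant independent of $I$;
\item[(b)] $\norm{A_I}\le C$, \ $\norm{A_I^{-1}}\le Ch^{-k_d(v_I)}$, \ and \ $|\det A_I|\ge c\,h^{|k(v_I)|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} Let $A_I$ have columns $f'(w_j)-f'(b)$, where $w_1,\dots,w_d\in I$ maximize $|\det A_I|$. The maximum is positive, since $f'(I)$ lies in no affine hyperplane. By Cramer's rule and maximality, the components of $f_I'$ are bounded by $1$. The values of $f_I'$ include $0$ and the coordinate unit vectors, so $\sup|\xi\cdot(1,f_I')|\ge c$ for unit $\xi$. Lemma~\ref{lem:remez}, applied to a sublevel set, now gives (a).

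\textbf{2.} Each $v\in[0,1]$ has a neighborhood with the following property: the matrices whose $j$-th column is an average of values of $f^{(k_j(v)+1)}$ in that neighborhood have uniformly bounded inverses. Take a finite subcover. If $h_0$ is small, then $I$ lies in one of its members, associated with a point $v_I$. Write $k_j=k_j(v_I)$.

The forward difference of $f'$ at $b$, of order $k_j$ and step $h/m$, equals $(h/m)^{k_j}z_j$, where $z_j$ is an average of $f^{(k_j+1)}$ over $I$. It is also a bounded linear combination of vectors $f'(w)-f'(b)$ with $w\in I$. Hence $|A_I^{-1}z_j|\le Ch^{-k_j}$. Since the matrix $(z_1|\dots|z_d)$ has bounded inverse, (b) follows.
\end{proof}

\begin{proof}[Proof of the regularity statement of Theorem~\ref{thm:smooth}]
By Proposition~\ref{prop:holder}, $u$ is continuous. Let $B_{2R}\subset\Omega$, and let $X,X'\in B_R$ be at distance $r$, with $u(X)<u(X')$. Set $b\defeq u(X)$, $h\defeq h_0(u(X')-u(X))$ and $I\defeq[b,b+h]$, and write $k=k(v_I)$.

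By \eqref{eq:kin}, the truncation $u^I\defeq\min\{\max\{u,b\},b+h\}$ is isentropic with source $g\one_{\{b<u<b+h\}}$. Let $P(t,x)\defeq(t,tf'(b)+A_Ix)$ and
\[
\tilde u(Z)\defeq h^{-1}\big(u^I(X+PZ)-b\big).
\]
Then $\tilde u$ is an isentropic solution with flux $f_I$ on a ball of radius $cR$. Its source satisfies
\[
\norm{\tilde g}_{q,p}\le h^{-1}|\det A_I|^{-1/p}\norm g_{q,p}\le Ch^{-1-|k|/p}\norm g_{q,p}.
\]
Moreover $\tilde u(0)=0$ and $\tilde u(Z')=1$, where $Z'\defeq P^{-1}(X'-X)$ satisfies $|Z'|\le Ch^{-k_d}r$. Proposition~\ref{prop:holder} applies with constants independent of $I$, so either $|Z'|\ge cR$ or $\norm{\tilde g}_{q,p}|Z'|^\sigma\ge c$. That is,
\[
h^{k_d}\le Cr/R\qquad\text{or}\qquad h^{1+\sigma k_d+|k|/p}\le C\norm g_{q,p}\,r^\sigma .
\]
In both cases $h\le Cr^{\gamma_f}$, with $C$ now depending also on $R$ and $\norm g_{q,p}$.
\end{proof}

\section{Optimality of the Exponents}\label{S:opt}

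\begin{lemma}\label{lem:bumps}
Let $\sigma>0$, and let $0\le k_1\le\dots\le k_d$ be real numbers. Suppose there are open intervals $I_j\subset[0,1]$, of lengths $h_j\to0$, on which the $i$-th component of $f'$ oscillates by at most $Ch_j^{k_i}$. Then the exponent $\bar\gamma\defeq\sigma/(1+\sigma k_d+|k|/p)$ cannot be improved for $f$.
\end{lemma}

\begin{proof}
Write $I_j=(b_j,b_j+h_j)$ and pick $z^j\in f'(I_j)$. Fix $\psi\in C_c^\infty(B_1;[0,1])$ with $\psi(0)=1$, and set
\[
\psi_j(t,x)\defeq h_j\,\psi\Big(\frac t{\lambda_j},\frac{x_1-tz^j_1}{\lambda_jh_j^{k_1}},\dots,\frac{x_d-tz^j_d}{\lambda_jh_j^{k_d}}\Big).
\]
The function $b_j+\psi_j$ is an isentropic solution whose source is bounded by $Ch_j/\lambda_j$. The $L^q_tL^p_x$ norm of this source is therefore at most $Ch_j^{1+|k|/p}\lambda_j^{-\sigma}$. Choose $\lambda_j^\sigma=2^jh_j^{1+|k|/p}$, so that these norms are summable. At time $0$, the function $\psi_j$ drops by $h_j$ over the distance $r_j\defeq\lambda_jh_j^{k_d}=2^{j/\sigma}h_j^{1/\bar\gamma}$.

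Let $\omega(r)=o(r^{\bar\gamma})$. By passing beforehand to a sparse subsequence of the intervals, we may assume that $h_j\ge j\,\omega(r_j)$, that $\psi_j$ is supported in $B_{2^{-j-2}}$, that $r_j<2^{-j-2}$, and that $|b_j-b_\infty|\le2^{-j}$ for some $b_\infty$. Let $X_j\defeq(0,2^{-j},0,\dots,0)$. Take a Lipschitz function $\bar u:\R^n\to[0,1]$ which is constant outside a compact set and equals $b_j$ on $B_{2^{-j-2}}(X_j)$. Then
\[
u\defeq\bar u+\sum_j\psi_j(\cdot-X_j)
\]
is continuous, and locally Lipschitz away from the origin. There it satisfies \eqref{eq:iso} by the chain rule, with $\norm g_{q,p}<\infty$. The origin is removable, because $n\ge2$ and the entropy fluxes are bounded. By construction, no multiple of $\omega$ is a modulus for $u(0,\cdot)$ near the origin.
\end{proof}

If $\sigma\le0$, use the same construction with $k_i=0$, $b_j=0$ and $h_j=2^{-j}$. The norms of the sources are then summable however small the $\lambda_j$ are. This proves the last statement of Theorem~\ref{thm:main}.

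For Theorem~\ref{thm:smooth}, let $v_0$ attain the minimum defining $\gamma_f$, and use the vectors $f^{(k_i(v_0)+1)}(v_0)$ as a basis of $\R^d$. By Taylor's formula and the definition of the $k_i$, the $i$-th component of $f'(v)-f'(v_0)$ is $O(|v-v_0|^{k_i(v_0)})$. Lemma~\ref{lem:bumps} then completes the proof of Theorem~\ref{thm:smooth}.

If all $k_i$ equal $\frac1\alpha$, then $\bar\gamma$ is the exponent \eqref{eq:gamma}. The next two fluxes satisfy the hypothesis of Lemma~\ref{lem:bumps} with these $k_i$ and $I_j=(2^{-j},2^{1-j})$. To finish the proof of Theorem~\ref{thm:main}, we check that they satisfy Assumption~\ref{ass:1}. Write $\xi=(\xi_0,\xi')$. We may assume $\delta\le1$, and also $|\xi'|\ge c$, since otherwise $|\xi\cdot a|\ge\frac12$.

\begin{example}[A Lipschitz flux for every $\alpha\in(0,1]$]
On $I_j$, let $f'$ be a Borel map into the cube of side $2^{-j/\alpha}$ centered at $(j^{-1},\dots,j^{-d})$, carrying normalized Lebesgue measure to normalized Lebesgue measure. Then
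\[
|I_j\cap\{|\xi\cdot a|<\delta\}|\le2^{-j}\min\{1,C2^{j/\alpha}\delta\}\le C\delta^\alpha .
\]
Let $\Pi(s)\defeq\xi\cdot(1,s,\dots,s^d)$, and let $\mathcal Z$ be its set of complex roots. Factoring $\Pi$ shows that $|\Pi(s)|\ge c\min\{1,\dist(s,\mathcal Z)\}^d$ on $[0,1]$. So for large $j$, the inequality $|\Pi(1/j)|\le(1+\sqrt d)2^{-j}$ forces a root within distance $C2^{-j/d}$ of $1/j$. These discs are eventually disjoint, so the number of indices satisfying the inequality is bounded independently of $\xi$. For all other indices, $|\xi\cdot a|\ge2^{-j}$ on $I_j$, and together they contribute at most $2\delta$.
\end{example}

\begin{example}[A $C^2$ flux for every $\alpha\le\frac1d$]
For $d=1$ take $f'(v)=v^{1/\alpha}$. For $d\ge2$ take $f'(v)=v^{1/\alpha}\Theta(\log v)$, where the components of $\Theta(s)$ are $\cos ls$ and $\sin ls$ for $1\le l\le d/2$, together with the constant $1$ if $d$ is odd. For $w\in[1,2]$,
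\[
\xi\cdot a(2^{-j}w)=2^{-j/\alpha}|\xi'|\,\phi_j(w),\qquad\phi_j\defeq\tau_j+\xi_j'\cdot f',
\]
where $\tau_j=2^{j/\alpha}\xi_0/|\xi'|$ and $\xi_j'$ is a unit vector.

The components of $f'$ form a fundamental system for an Euler equation of order $d$. Together with the constant $1$, they form one for an equation of order $d+1$. Hence $\max_{0\le k\le l}|\phi_j^{(k)}|\ge c$ on $[1,2]$, with $l=d$. When $|\tau_j|$ is small enough or large enough, this holds with $l=d-1$, which covers all but a bounded number of indices. The divided difference estimate in the proof of Lemma~\ref{lem:remez} shows that $I_j$ contributes at most $C2^{-j}\min\{1,(2^{j/\alpha}\delta)^{1/l}\}$. Since $\frac1d\ge\alpha$ and $\frac1{d-1}>\alpha$, the sum is at most $C\delta^\alpha$.
\end{example}

\section{Continuous Entropy Solutions}\label{S:entropy}

By Theorem~\ref{thm:main}, to prove Theorem~\ref{thm:entropy} it remains to show that continuous entropy solutions are isentropic. The statement is local, so we assume $n<p<\infty$. Approximating $(u-v)_+$ by smooth convex entropies shows that, for each $v$,
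\begin{equation}\label{eq:mu}
\begin{aligned}
\mu_v&\defeq g\one_{\{u>v\}}-\ddiv\big[(F(u)-F(v))\one_{\{u>v\}}\big]\\
&\phantom{:}=-g\one_{\{u\le v\}}+\ddiv\big[(F(u)-F(v))\one_{\{u\le v\}}\big]
\end{aligned}
\end{equation}
is a nonnegative Radon measure. If $\mu_v=0$ for a.e.\ $v$, then integrating against $\eta''(v)$ gives \eqref{eq:iso}.

We show by a blow-up argument that a continuous entropy solution can cross an interval of values quickly only where $g$ is large. We then estimate $\mu_v$ with a cutoff adapted to these crossings.

\subsection{Estimates for Normalized Fluxes}

Let $N\defeq n(n+1)/2$, $F_*(w)\defeq(w,w^2/2,\dots,w^n/n!)$ and $a_*\defeq F_*'$. Let $\mathcal F$ be the class of Lipschitz maps $F(v)=(v,f(v))$ on $[-1,2]$ such that $|F'|\le1+\max_{[-1,2]}|a_*|$ and
\[
\big|\det\big(F(b+\tfrac{ih}n)-F(b)\big)_{i=1}^n\big|\ge\tfrac12(h/n)^N\qquad\text{whenever }[b,b+h]\subset[-1,2].
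\]
This class is invariant under the change of unknown $u\mapsto1-u$. It contains every flux sufficiently close to $F_*$ in $C^n$. Indeed, by column operations the determinant equals $(h/n)^N\det(z_1|\dots|z_n)$, where $z_k$ is an average of $F^{(k)}$, and for $F_*$ this matrix is triangular with unit diagonal.

In this subsection, a \emph{subsolution with source $G\ge0$} is a function $z$ with values in $[-1,2]$ such that, for some $F\in\mathcal F$ and all $v\in[-1,2]$,
\[
\ddiv S_v[z]\le G,\qquad S_v[z]\defeq(F(z)-F(v))\one_{\{z>v\}} .
\]
Part (a) of the next lemma is a version with source of Silvestre's De Giorgi estimate~\cite{Sil}. In place of velocity averaging, the proof uses a splitting in the spirit of~\cite{All,DPR}.

\begin{lemma}\label{lem:DG}
\begin{enumerate}
\item[(a)] For every $\beta>0$ there is $\eps=\eps(\beta,d,p)>0$ with the following property. If $z$ is a subsolution on $B_r$ with $r^{1-n/p}\norm G_{L^p}\le\eps$ and $|\{z>b\}|\le\eps r^n$, then $z\le b+\beta$ a.e.\ in $B_{r/2}$.
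\item[(b)] A sequence of subsolutions with sources bounded in $L^1_\loc$ is precompact in $L^1_\loc$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} Let $[b,b+h]\subset[-1,2]$, let $\varphi$ be a smooth compactly supported cutoff with values in $[0,1]$, and set
\[
\psi\defeq\varphi\one_{\{z>b+h\}},\qquad\Sigma\defeq\int\big(\varphi G+|\nabla\varphi|\one_{\{z>b\}}\big)\dx X .
\]
For $v\ge b$, the distribution $\ddiv(\varphi S_v[z])$ has zero mean and is bounded above by $\varphi G+C|\nabla\varphi|\one_{\{z>b\}}$. It is therefore a measure of total variation at most $C\Sigma$.

Choose $v_1,\dots,v_n\in[b,b+h]$ maximizing $|\det W|$, where $W$ has columns $w_i\defeq F(v_i)-F(b)$. Then $\norm W\le C$ and $|\det W|\ge ch^N$. By Cramer's rule,
\[
\varphi\,(S_b[z]-S_{v_i}[z])=\psi w_i+\sum_jR_{ij}w_j,\qquad|R_{ij}|\le\varphi\one_{\{b<z\le b+h\}} .
\]
Thus $\pd_{w_i}\psi=\pi_i-\sum_j\pd_{w_j}R_{ij}$, where the $\pi_i$ are measures of total variation at most $C\Sigma$. We have $\psi=\sum_i\mathcal K_i*\pd_{w_i}\psi$ with the kernels
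\[
\mathcal K_i(X)\defeq\frac{(W^{-1}X)_i}{n|B_1|\,|\det W|\,|W^{-1}X|^n},\qquad|\mathcal K_i(X)|\le Ch^{-N}|X|^{-d},
\]
and the operators $\mathcal K_i*\pd_{w_j}$ have Fourier multipliers bounded by $1$. Hence
\begin{equation}\label{eq:split}
\psi=\psi_1+\psi_2,\qquad\psi_1\defeq\sum_i\mathcal K_i*\pi_i,\qquad\norm{\psi_2}_{L^2}^2\le n^4\int_{\{b<z\le b+h\}}\varphi^2\dx X .
\end{equation}
The weak-type bound for the Riesz potential of a measure and Chebyshev's inequality give
\begin{equation}\label{eq:hole}
|\{\psi=1\}|\le C(h^{-N}\Sigma)^{n/d}+4n^4\,|\{b<z\le b+h\}\cap\{\varphi>0\}| .
\end{equation}

\textbf{2.} To prove (a), we may take $r=1$ and $-1\le b\le2-\beta$. Let $\theta\defeq4n^4/(1+4n^4)$. Choose $\varrho<1$ so close to $1$ that $\theta\varrho^{-n}<\lambda\defeq\varrho^{1-n/p}$. Given $X\in B_{1/2}$, set for $j\ge0$
\[
r_j\defeq\tfrac12\varrho^j,\qquad b_j\defeq b+\beta\tfrac j{j+1},\qquad y_j\defeq r_j^{-n}|\{z>b_j\}\cap B_{r_j}(X)| .
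\]
Apply \eqref{eq:hole} on $[b_j,b_{j+1}]$, with a cutoff between $B_{r_{j+1}}(X)$ and $B_{r_j}(X)$. Then $\Sigma\le Cr_j^d(y_j+\eps\lambda^j)$, and the last set in \eqref{eq:hole} has measure at most $r_j^ny_j-r_{j+1}^ny_{j+1}$. Therefore
\[
y_{j+1}\le\theta\varrho^{-n}y_j+C_\beta(j+2)^{2Nn/d}(y_j+\eps\lambda^j)^{n/d}.
\]
Since $(j+2)^{2Nn/d}\lambda^{j/d}$ is bounded, induction gives $y_j\le2^n\eps\lambda^j$ if $\eps$ is small. So no point of $B_{1/2}$ is a density point of $\{z>b+\beta\}$.

\textbf{3.} To prove (b), pass to a subsequence $z_k$ generating a Young measure, and let $\chi_v(X)$ be the mass that it gives to $(v,2]$. For all but countably many $v$, the Young measure has no atom at $v$ for a.e.\ $X$, and $\one_{\{z_k>v\}}\overset*\rightharpoonup\chi_v$. Take two such levels $b<v$, and apply \eqref{eq:split} to $\psi^k=\varphi\one_{\{z_k>v\}}$.

The matrices $W$ range in a compact set of invertible matrices, so the kernels are precompact in $L^1_\loc$. The same is then true of the functions $\psi_1^k$, and $\int(\psi^k-\varphi\chi_v)\psi_1^k\to0$. Both $\int(\psi^k-\varphi\chi_v)\psi^k$ and $\norm{\psi^k-\varphi\chi_v}_{L^2}^2$ tend to $\int\varphi^2\chi_v(1-\chi_v)$. The Cauchy--Schwarz inequality thus gives
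\[
\int\varphi^2\chi_v(1-\chi_v)\dx X\le n^4\int\varphi^2(\chi_b-\chi_v)\dx X .
\]
Letting $b\uparrow v$ shows that $\chi_v\in\{0,1\}$ a.e. So the Young measure is a Dirac mass, and the convergence is strong.
\end{proof}

The next lemma is the point where continuity rules out shocks in the limit.

\begin{lemma}\label{lem:liouville}
Let $u_k$ be continuous entropy solutions on $B_k\subset\R^n$, with $\norm{g_k}_{L^p(B_k)}\to0$. Suppose that their fluxes $F_k$ are defined on intervals containing $[-1,2]$ and converge to $F_*$ in $C^n([-1,2])$. Suppose also that, for some fixed $c_*>0$, the image under $u_k$ of any ball of radius $c_*$ in $B_k$ contains neither $[-1,0]$ nor $[1,2]$. Then a subsequence of $z_k\defeq\min\{\max\{u_k,0\},1\}$ converges locally uniformly to a constant.
\end{lemma}

\begin{proof}
\textbf{1.} By connectedness, on each ball of radius $c_*$ either $-1<u_k<2$ or $z_k$ is constant. So on each such ball, $z_k$ is the truncation of an entropy solution with values in $[-1,2]$ and source bounded by $|g_k|$. By Lemma~\ref{lem:DG}(b), a subsequence converges in $L^1_\loc(\R^n)$ to some $z$. Along this subsequence, let $z^*(X)$ and $z_*(X)$ be the upper and lower limits of $z_k(X')$ as $k\to\infty$ and $X'\to X$. Applying Lemma~\ref{lem:DG}(a) on small balls, to these solutions and to their reflections, we get
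\begin{equation}\label{eq:relax}
z_*=z=z^*\qquad\text{at every Lebesgue point of }z .
\end{equation}

\textbf{2.} We claim that for $0<v<1$ and $s>0$,
\begin{equation}\label{eq:prop}
z^*(X_0)<v\quad\Longrightarrow\quad z^*(X_0+sa_*(v))\le v .
\end{equation}
Write $X_0=(t_0,x_0)$. There is $r>0$ such that, for large $k$, we have $u_k<v$ on $\{t_0\}\times\overline{B_r(x_0)}$. Let $D$ be the closed cone with this base and with vertex $X_0+2sa_*(v)$. For small $\beta>0$ and large $k$, the vectors $F_k'(w)$ with $w\in[v,v+\beta]$ point out of $D$ on its lateral boundary.

Suppose that $\max_Du_k\ge v+\beta$ for infinitely many $k$. Let $D_k$ be the part of $D$ up to the first time at which the value $v+\beta$ is reached. Set $\zeta_k\defeq\max\{u_k,v\}$ on $D_k$, and $\zeta_k\defeq v$ elsewhere. For $w\ge v$ the field $S_w[u_k]$ is continuous and vanishes on the base of $D_k$. Since $u_k\le v+\beta$ on $D_k$, its outer normal component is nonnegative on the rest of $\pd D_k$. Using the cutoffs $\min\{1,j\dist(\cdot,\R^n\setminus D_k)\}$ and letting $j\to\infty$, we obtain
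\[
\ddiv S_w[\zeta_k]\le|g_k|\one_D\qquad\text{in }\R^n .
\]
For $w<v$, the fields $S_w[\zeta_k]$ and $S_v[\zeta_k]$ differ by a constant. So $\zeta_k$ is a subsolution on $\R^n$. Testing the inequality for $w=v$ with a nonnegative function equal to $t_0+3s-t$ near $D$ gives
\[
\int(\zeta_k-v)\dx X\le3s\int_D|g_k|\dx X\to0 .
\]
By Lemma~\ref{lem:DG}(a), $\zeta_k\le v+\beta/2$ a.e.\ for large $k$. This is impossible, because $u_k$ is continuous and reaches $v+\beta$ on $D_k$, which is the closure of its interior.

Hence $u_k<v+\beta$ on $D$ for large $k$. Since $\beta$ is arbitrarily small and $X_0+sa_*(v)$ is interior to $D$, \eqref{eq:prop} follows. By reflection, $z_*(X_0)>v$ implies $z_*(X_0+sa_*(v))\ge v$.

\textbf{3.} Let $v\in(0,1)$ with $|\{z=v\}|=0$. By Steps 1 and 2, the set $\{z>v\}$ is invariant, up to null sets, under translations parallel to $a_*(v)$. Given $0<v<v'<1$, choose $n$ such levels $v_1<\dots<v_n$ in $(v,v')$. The vectors $a_*(v_i)$ form a basis. Translating along them in decreasing order of level shows that $\{z>v'\}+Y\subset\{z>v\}$ up to a null set, for every $Y\in\R^n$. So either $\{z>v'\}$ or $\{z\le v\}$ is null, and $z$ is constant. Then \eqref{eq:relax} holds everywhere, which means that the convergence is locally uniform.
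\end{proof}

\subsection{Proof of the Absence of Dissipation}

Let $f$ be as in Theorem~\ref{thm:entropy}, and let $u$ be a continuous entropy solution. Let $\mathcal O$ be the open set of levels in $(0,1)$ near which $F$ is of class $C^n$ and $F',\dots,F^{(n)}$ are linearly independent.

The set $\mathcal O$ is dense. Indeed, in an interval where $F\in C^n$, let $k\le n$ be the largest integer such that $F',\dots,F^{(k)}$ are independent at some point $v_0$. If $k<n$, then near $v_0$ the vector $F^{(k+1)}$ is a combination of them with continuous coefficients. Take a unit vector $\xi$ orthogonal to them at $v_0$. Then $\xi\cdot a$ solves a linear differential equation with zero data and vanishes near $v_0$, contradicting Assumption~\ref{ass:1}.

Fix a closed ball $B\subset\Omega$ such that $u(B)$ lies in the interior of a compact interval $J\subset\mathcal O$. For small $h$ and $b\in J$ define
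\[
P_b\defeq\big(hF'(b)\,|\cdots|\,h^nF^{(n)}(b)\big),\qquad F_b(w)\defeq P_b^{-1}\big(F(b+hw)-F(b)\big),
\]
and let $\mathcal E_b(X,r)\defeq X+rP_b\overline{B_1}$. We have $\norm{P_b}\le Ch$, $\norm{P_b^{-1}}\le Ch^{-n}$ and $ch^N\le|\det P_b|\le Ch^N$. The maps $F_b$ and $F_*$ agree to order $n$ at $0$. By uniform continuity of $F^{(n)}$, it follows that $F_b\to F_*$ in $C^n([-1,2])$ as $h\to0$, uniformly in $b$. The columns of $P_b^{-1}P_{b\pm h}$ are the vectors $F_b^{(k)}(\pm1)$, so there is $C_*\ge1$ with
\begin{equation}\label{eq:comp}
\norm{P_b^{-1}P_{b'}}\le C_*\qquad\text{for }b,b'\in J,\ |b-b'|=h .
\end{equation}
We call $(b,X,r)$ a \emph{crossing} if $\mathcal E_b(X,r)\subset B$ and $u(\mathcal E_b(X,r))\supset[b,b+h]$.

\begin{lemma}\label{lem:cross}
There is $R\ge1$ such that, for $h\le1/R$, every crossing with $\mathcal E_b(X,2Rr)\subset B$ satisfies
\begin{equation}\label{eq:cross}
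r^{p-n}\int_{\mathcal E_b(X,2Rr)}|g|^p\dx X'\ge h^N/R .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that for every large integer $R=k$ there are $h\le1/k$ and a crossing violating the claim. We first select a better crossing, as in the doubling argument of~\cite{PQS}.

If there is a crossing $(b',X',r')$ with $b'=b\pm h$, $X'\in\mathcal E_b(X,kr)$ and $r'=r/(2C_*)$, then $\mathcal E_{b'}(X',2kr')\subset\mathcal E_b(X,2kr)$ by \eqref{eq:comp}. Since $p>n$, this crossing also violates the claim, and we replace $(b,X,r)$ by it. The process stops after finitely many steps, because $h$ is fixed and $u$ is uniformly continuous on $B$.

For the final crossing, set $u_k(Z)\defeq h^{-1}\big(u(X+rP_bZ)-b\big)$. This is a continuous entropy solution on $B_k$, with flux $F_b$ and source $g_k(Z)=r\,g(X+rP_bZ)$. The failure of \eqref{eq:cross} gives $\norm{g_k}^p_{L^p(B_k)}\le C/k$. Since the process has stopped, \eqref{eq:comp} shows that the last hypothesis of Lemma~\ref{lem:liouville} holds with $c_*=1/(2C_*^2)$. But $u_k(\overline{B_1})\supset[0,1]$ for every $k$, which contradicts that lemma.
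\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
\textbf{1.} Let $v\in\mathcal O$ with $|\{u=v\}|=0$. By \eqref{eq:mu} and continuity, $\mu_v$ is supported in $\{u=v\}$. Each point of this set is the center of a ball $B$ as above. Let $B'$ be the concentric open ball of half the radius, and let $0\le\varphi\in C_c^\infty(B')$. We show that $\int\varphi\dx\mu_v=0$.

For small $h$ set $b\defeq v-h/2$, and use the norm $|Y|_b\defeq|P_b^{-1}Y|$ with associated distance $\dist_b$. Define
\[
\ell_-\defeq\min\big\{1,\dist_b(\cdot,B\cap\{u\le b\})\big\},\qquad\ell_+\defeq\min\big\{1,\dist_b(\cdot,B\cap\{u\ge b+h\})\big\},
\]
where the distance to the empty set is infinite. Put $\ell\defeq\ell_-+\ell_+>0$ and $\zeta\defeq\ell_+/\ell$. The function $\zeta$ is Lipschitz on $B$. It equals $0$ on $\{u\ge b+h\}$ and $1$ on $\{u\le b\}$, and it satisfies $|Y\cdot\nabla\zeta|\le|Y|_b/\ell$ a.e.

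Test the first line of \eqref{eq:mu} with $\varphi\zeta$ and the second with $\varphi(1-\zeta)$. Both integrands vanish a.e.\ outside $S_h\defeq B'\cap\{b<u<b+h\}$. On $S_h$ we have $|F(u)-F(v)|_b\le C$. Therefore
\begin{equation}\label{eq:diss}
\int\varphi\dx\mu_v\le C\int_{S_h}\Big(1+|g|+\frac1\ell\Big)\dx X,
\end{equation}
with $C$ independent of $h$.

\textbf{2.} For small $h$ we have $\mathcal E_b(X,2R)\subset B$ for all $X\in B'$. If $X\in B'$ and $\ell(X)<1$, then $(b,X,\ell(X))$ is a crossing. Lemma~\ref{lem:cross} then gives
\[
\ell(X)^{-p}\le C\,\mathcal M_b\big(|g|^p\one_B\big)(X),
\]
where $\mathcal M_b$ is the maximal operator over the ellipsoids $\mathcal E_b(X,r)$, $r>0$. By a linear change of variables, its weak $(1,1)$ constant depends only on $n$. Hence $|B'\cap\{1/\ell>\lambda\}|\le C\lambda^{-p}$ for $\lambda\ge1$, uniformly in $h$, and
\[
\int_{S_h}\frac{\mathrm dX}\ell\le C\big(|S_h|+|S_h|^{1-1/p}\big).
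\]
Since $|S_h|\to0$ as $h\to0$, estimate \eqref{eq:diss} yields $\mu_v=0$.

\textbf{3.} The levels treated above are dense in $[0,1]$. By \eqref{eq:mu} and dominated convergence, the map $v\mapsto\mu_v\in\mathcal D'(\Omega)$ is continuous at every $v$ with $|\{u=v\}|=0$. Thus $\mu_v=0$ for all but countably many $v$, and $u$ is isentropic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} G.~Alberti, S.~Bianchini, and L.~Caravenna, \emph{Eulerian, Lagrangian and Broad continuous solutions to a balance law with non convex flux I}, J. Differential Equations, 261 (2016).

\bibitem{All} W.~K.~Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math., 44 (1986).

\bibitem{ACCM} F.~Ancona, L.~Caravenna, A.~J.~Cliffe, and E.~Marconi, \emph{On the regularity of continuous solutions to multidimensional scalar conservation laws with $L^\infty$ source}, arXiv:2509.00977 (2025).

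\bibitem{BV} I.~B\'ar\'any and P.~Valtr, \emph{A positive fraction Erd\H os--Szekeres theorem}, Discrete Comput. Geom., 19 (1998).

\bibitem{BBM} S.~Bianchini, P.~Bonicatto, and E.~Marconi, \emph{A Lagrangian approach to multidimensional scalar conservation laws}, SISSA preprint (2017).

\bibitem{BCSC} F.~Bigolin, L.~Caravenna, and F.~Serra Cassano, \emph{Intrinsic Lipschitz graphs in Heisenberg groups and continuous solutions of a balance equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 32 (2015).

\bibitem{Car} L.~Caravenna, \emph{Regularity estimates for continuous solutions of $\alpha$-convex balance laws}, Commun. Pure Appl. Anal., 16 (2017).

\bibitem{CMP} L.~Caravenna, E.~Marconi, and A.~Pinamonti, \emph{H\"older regularity of continuous solutions to balance laws and applications in the Heisenberg group}, arXiv:2311.14518 (2023).

\bibitem{Daf} C.~M.~Dafermos, \emph{Continuous solutions for balance laws}, Ric. Mat., 55 (2006).

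\bibitem{DPR} G.~De Philippis and F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math., 184 (2016).

\bibitem{GL} B.~Gess and X.~Lamy, \emph{Regularity of solutions to scalar conservation laws with a force}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 36 (2019).

\bibitem{KM} D.~Y.~Kleinbock and G.~A.~Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math., 148 (1998).

\bibitem{LPT} P.-L.~Lions, B.~Perthame, and E.~Tadmor, \emph{A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc., 7 (1994).

\bibitem{Mar} E.~Marconi, \emph{On the structure of weak solutions to scalar conservation laws with finite entropy production}, Calc. Var. Partial Differential Equations, 61 (2022).

\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner, and P.~Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J., 139 (2007).

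\bibitem{Sil} L.~Silvestre, \emph{Oscillation properties of scalar conservation laws}, Comm. Pure Appl. Math., 72 (2019).

\end{thebibliography}

\end{document}
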